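\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}

\title{The order of nonlinear local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H30, 58A20, 26B35}
\keywords{Locally defined operator; Peetre theorem; superposition operator; jet}

\begin{document}

\begin{abstract}
The largest possible order of a local operator from $C^s$ to $C^t$ is determined, with no assumption of linearity or continuity. For $0<t\le s$, it is $\lfloor s-t\rfloor$ in two or more variables and $\lceil s\rceil-1$ in one variable. In particular, a conjecture of Lichawski, Matkowski, and Mi\'s is false on the line and true in every higher dimension.
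\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Peetre \cite{Peetre}, every linear operator on smooth functions that does not enlarge supports is a differential operator. For functions of finite smoothness, the order is controlled by the loss of derivatives: a linear operator of this kind from $C^m$ to $C^k$ has order at most $m-k$ (see, for example, \cite[Theorem 2.65]{Gundogan}). Slov\'ak \cite{Slovak} obtained a nonlinear version of Peetre's theorem, which is a basic tool in the theory of natural operations. In its usual form, it requires that smooth families of functions are mapped to smooth families (see \cite{KMS,NavarroSancho}).

Here we ask what follows from locality alone. Let $\Omega\subset\R^n$ be a non-empty open set. An operator $K$ between spaces of functions on $\Omega$ is \emph{local}, or \emph{locally defined}, if
\[
\varphi|_U=\psi|_U\quad\text{implies}\quad (K\varphi)|_U=(K\psi)|_U
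\]
for every open set $U\subset\Omega$. In 1989, Lichawski, Matkowski, and Mi\'s \cite{LMM} studied local operators $K\colon C^m(I)\to C^k(I)$ on an interval $I$. For $k=0$ and $k=1$, they proved that there is a function $g$ with
\begin{equation}\label{eq:conj}
K\varphi(x)=g\big(x,\varphi(x),\varphi'(x),\dots,\varphi^{(m-k)}(x)\big),
\end{equation}
and they conjectured that \eqref{eq:conj} holds for all $k\le m$. Matkowski and Wr\'obel \cite{MW08,MW09} extended the cases $k=0$ and $k=1$ to Whitney differentiable functions of several variables, and Wr\'obel \cite{W10} gave a partial solution of the conjecture.

We settle the problem for all $m$ and $k$ and in all dimensions. We also allow vector-valued arguments and real exponents $s\ge0$ and $t>0$, where $C^s$ is a H\"older space if $s$ is not an integer. In several variables, the conjectured bound holds.

\begin{theorem}\label{t:main}
Let $n\ge2$, and let $K\colon C^s(\Omega,\R^d)\to C^t(\Omega)$ be local. If $t\le s$, then $K$ has order at most $\lfloor s-t\rfloor$. If $t>s$, then $K$ is constant.
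\end{theorem}

\noindent
Here, $K$ has \emph{order at most $r$} if $K\varphi(x)$ is a function of the jet $j^r\varphi(x)$, that is, of $x$ and the derivatives of $\varphi$ at $x$ up to order $r$. No regularity is asked of this function. Partial derivatives show that the bound is attained.

In one variable, the conjecture is false. The optimal bound does not even depend on $t\in(0,s]$.

\begin{theorem}\label{t:line}
Let $n=1$. If $t\le s$, then every local operator from $C^s(\Omega,\R^d)$ to $C^t(\Omega)$ has order at most $\lceil s\rceil-1$, and there is such an operator that has no smaller order. If $t>s$, then every such operator is constant.
\end{theorem}

\noindent
Hence, for integers $0\le k\le m$, the representation \eqref{eq:conj} holds for all local operators if and only if $k\le1$.

The main step towards Theorem \ref{t:main} is valid in every dimension. It shows that, also on the line, the conjecture can fail only over a nowhere dense set of jets. Let $J^r$ be the space of $r$-jets, with $J^{-1}=\Omega$.

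\begin{theorem}\label{t:generic}
Let $n\ge1$, let $K\colon C^s(\Omega,\R^d)\to C^t(\Omega)$ be local, and set $\ell=\max\{\lfloor s-t\rfloor,-1\}$. There are a dense open set $W\subset J^\ell$ and a continuous function $g\colon W\to\R$ such that
\[
K\varphi(x)=g\big(j^\ell\varphi(x)\big)
\]
for all $\varphi\in C^s(\Omega,\R^d)$ and $x\in\Omega$ with $j^\ell\varphi(x)\in W$.
\end{theorem}

We also characterize the operators on the line that satisfy the conjecture.

\begin{theorem}\label{t:darboux}
Let $n=1$ and $t\le s$. A local operator $K\colon C^s(\Omega,\R^d)\to C^t(\Omega)$ has order at most $\ell=\lfloor s-t\rfloor$ if and only if the set
\[
\{K(\varphi+\lambda\psi)(x):\lambda\in\R\}
\]
is connected for all $x\in\Omega$ and $\varphi,\psi\in C^s(\Omega,\R^d)$ such that the derivatives of $\psi$ up to order $\ell$ vanish at $x$.
\end{theorem}

\noindent
In particular, \eqref{eq:conj} holds as soon as the functionals $\varphi\mapsto K\varphi(x)$ are continuous along lines.

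Local operators on H\"older-type spaces were represented in \cite{W11,W20}, and further finiteness results for nonlinear operators on smooth functions are due to Chrastina \cite{Chrastina} and Zajtz \cite{Zajtz}. Two of our tools are classical. Patching functions along a convergent sequence of points is the standard device in theorems of Peetre type (see \cite{Slovak,NavarroSancho,MW08}), and the use of category to make pointwise estimates uniform goes back to Baire's work on separate continuity \cite{Baire}. With these tools we show that, near a generic jet, $K$ does not depend on the derivatives of order greater than $s-t$. The difficulty is that $K$ may still jump as a function of these derivatives, and on the line it sometimes does. We control the jumps by an extremal argument in the jet space.

The paper is organized in five sections. Section \ref{s:prelim} fixes the notation and reduces a local operator to a function of jets. Section \ref{s:est} contains the basic estimates for this function. Theorems \ref{t:generic} and \ref{t:main} are proved in Section \ref{s:rep}. In Section \ref{s:line}, we prove Theorems \ref{t:line} and \ref{t:darboux} and determine the largest order of translation equivariant operators on the line.

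\section{Notation and Preliminaries}\label{s:prelim}

Throughout, $s\ge0$, $t>0$, and $m=\lfloor s\rfloor$. We write $C^s(\Omega,\R^d)$ for the space of $m$ times continuously differentiable maps $\Omega\to\R^d$ whose derivatives of order $m$ are, if $s>m$, locally H\"older continuous with exponent $s-m$. We set $C^t(\Omega)=C^t(\Omega,\R)$. These spaces decrease as the exponent grows, so we may and do assume that $t\le s+1$. Then
\[
\ell=\lfloor s-t\rfloor\in\{-1,0,\dots,m\}.
\]
The letter $C$ denotes constants that may change from line to line.

\subsection{Jets}
Let $\cP^r$ be the space of polynomial maps $p(w)=\sum_{|\alpha|\le r}p_\alpha w^\alpha$ from $\R^n$ to $\R^d$, with $\cP^{-1}=\{0\}$, and let $J^r=\Omega\times\cP^r$. The jet $j^r\varphi(x)$ is the pair $(x,p)$, where $p$ is the Taylor polynomial of degree $r$ of $w\mapsto\varphi(x+w)$ at $0$. We abbreviate $\cP=\cP^m$ and $J=J^m$. Truncation defines a continuous, open, and surjective map $\pi\colon J\to J^\ell$. Its fibers are parallel to
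\[
V=\{v\in\cP: v_\alpha=0\text{ for }|\alpha|\le\ell\}.
\]
For $z=(x,p)\in J$ and $v\in\cP$, we write $z+v=(x,p+v)$.

For $w\in\R^n$, let $\tau_wp=p(\cdot+w)$. Thus the polynomial $p(\cdot-x)$ has the jet $(x+w,\tau_wp)$ at $x+w$. For $\delta>0$, set
\[
\|p\|=\max_\alpha|p_\alpha|,\qquad \|p\|_\delta=\max_\alpha|p_\alpha|\,\delta^{|\alpha|-s}.
\]
On $\R^n\times\cP$, we use the norm $|(x,p)|=|x|+\|p\|$. The binomial formula gives
\begin{equation}\label{eq:shift}
\|\tau_wp\|_{|w|}\le C\,\|p\|_{|w|}
\end{equation}
for $p\in\cP$ and $w\ne0$, with $C$ depending only on $n$ and $m$.

\subsection{Patching}
The following elementary lemma takes the place of Whitney's extension theorem.

\begin{lemma}\label{l:patch}
Let $x\in\Omega$, and let $y_1,y_2,\ldots$ be points such that $\delta_i=|y_i-x|$ satisfies $0<\delta_{i+1}\le\delta_i/4$ and $\Omega$ contains the ball of radius $2\delta_1$ around $x$. Let $B_i$ be the ball of radius $\delta_i/2$ around $y_i$. Suppose that $f_i\in C^s(\Omega,\R^d)$ and
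\[
|\partial^\alpha f_i|\le\varepsilon_i\,\delta_i^{s-|\alpha|}\quad\text{on }B_i\text{ for }|\alpha|\le m.
\]
If $s=m$, assume that $\varepsilon_i\to0$. If $s>m$, assume that $(\varepsilon_i)$ is bounded and that the derivatives of order $m$ of $f_i$ have $(s-m)$-H\"older seminorm at most $\varepsilon_i$ on $B_i$. Then there is $f\in C^s(\Omega,\R^d)$ such that $j^mf(x)=(x,0)$ and $f=f_i$ near $y_i$ for every $i$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ on $\R^n$ that equals $1$ near $0$ and is supported in the ball of radius $1/4$. Set $g_i=\chi((\cdot-y_i)/\delta_i)f_i$. By the Leibniz rule, $g_i$ satisfies on $\R^n$ the bounds assumed for $f_i$ on $B_i$, with $C\varepsilon_i$ in place of $\varepsilon_i$. The balls $B_i$ are disjoint, and the $C^m$ norms of the $g_i$ tend to $0$. Hence $f=\sum_ig_i$ converges in $C^m$. Each $g_i$ vanishes near $x$, so $j^mf(x)=(x,0)$. If $s>m$, then the derivatives of order $m$ of $f$ have H\"older seminorm at most $2C\sup_i\varepsilon_i$, since any two points meet at most two of the supports.
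\end{proof}

\subsection{The generating function}
The next lemma is known (see \cite{LMM,MW08,W20}). We include its short proof.

\begin{lemma}\label{l:jet}
Every local operator $K\colon C^s(\Omega,\R^d)\to C^0(\Omega)$ has order at most $m$.
\end{lemma}

\begin{proof}
Suppose that $j^m\varphi(x)=j^m\psi(x)$, and choose $y_i\to x$ as in Lemma \ref{l:patch}. By Taylor's theorem, that lemma applies with $f_i=0$ for odd $i$ and $f_i=\psi-\varphi$ for even $i$. By locality, $K(\varphi+f)(y_i)$ equals $K\varphi(y_i)$ for odd $i$ and $K\psi(y_i)$ for even $i$. These three functions are continuous, and hence $K\varphi(x)=K\psi(x)$.
\end{proof}

From now on, $K\colon C^s(\Omega,\R^d)\to C^t(\Omega)$ is a local operator, and $h\colon J\to\R$ is the function given by
\[
K\varphi(x)=h\big(j^m\varphi(x)\big).
\]
Note that $K$ has order at most $\ell$ if and only if $h(z+v)=h(z)$ for all $z\in J$ and $v\in V$. Applying $K$ to $p(\cdot-x)$, we see that
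\begin{equation}\label{eq:curve}
\lim_{w\to0}h(x+w,\tau_wp)=h(x,p).
\end{equation}

\section{Estimates for the generating function}\label{s:est}

The function $h$ need not be continuous, but it behaves well in a cusp attached to each jet. For $z=(x,p)\in J$ and $N\in\N$, set
\[
\Gamma_N(z)=\Big\{(y,q)\in J:\ 0<|y-x|<\tfrac1N,\ \ \|q-\tau_{y-x}p\|_{|y-x|}<\tfrac1N\Big\}.
\]
This set is open, and its closure contains $z$.

\begin{definition}
Let $E_N$ be the set of all $z=(x,p)\in J$ such that $\Omega$ contains the open ball of radius $1/N$ around $x$, and there is a real polynomial $T$ of degree at most $\lfloor t\rfloor$, with coefficients in $[-N,N]$, satisfying
\begin{equation}\label{eq:EN}
|h(y,q)-T(y-x)|\le N|y-x|^t\quad\text{for all }(y,q)\in\Gamma_N(z).
\end{equation}
\end{definition}

Clearly, $E_N\subset E_{N+1}$. If $z\in E_N$, then \eqref{eq:curve} gives $h(z)=T(0)$. Therefore $|h(z)|\le N$ and
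\begin{equation}\label{eq:cusp}
|h(y,q)-h(z)|\le C_N|y-x|^{\min\{t,1\}}\quad\text{for all }(y,q)\in\Gamma_N(z).
\end{equation}
Here and below, $C_N$ depends only on $N$, $n$, $s$, and $t$.

\begin{lemma}\label{l:cover}
The sets $E_N$ are closed, their union is $J$, and the restriction of $h$ to each $E_N$ is continuous.
\end{lemma}

\begin{proof}
Let $z_i\in E_N$ converge to $z\in\R^n\times\cP$, and let $T_i$ be the associated polynomials. The condition on the ball passes to the limit; in particular, $z\in J$. Every point of $\Gamma_N(z)$ belongs to $\Gamma_N(z_i)$ for large $i$. Hence every accumulation point $T$ of the bounded sequence $(T_i)$ satisfies \eqref{eq:EN} at $z$. So $z\in E_N$, and $T(0)=h(z)$ for every such $T$. It follows that $h(z_i)=T_i(0)\to h(z)$.

Now let $z=(x,p)\in J$, set $\varphi=p(\cdot-x)$, and let $T$ be the Taylor polynomial of degree $\lfloor t\rfloor$ of $w\mapsto K\varphi(x+w)$ at $0$. Suppose that $z$ lies in no $E_N$. Then there are $N_i\to\infty$ and $(y_i,q_i)\in\Gamma_{N_i}(z)$ with
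\begin{equation}\label{eq:bad}
|h(y_i,q_i)-T(y_i-x)|>N_i|y_i-x|^t.
\end{equation}
After passing to a subsequence, we can apply Lemma \ref{l:patch} with $\varepsilon_i=C/N_i$ to the polynomials
\[
f_i=(q_i-\tau_{y_i-x}p)(\cdot-y_i),
\]
whose derivatives of order $m$ are constant. The resulting function $\psi=\varphi+f$ has $j^m\psi(x)=z$ and $j^m\psi(y_i)=(y_i,q_i)$. By Lemma \ref{l:jet}, applied to the local operators $\partial^\beta\circ K$ with $|\beta|\le\lfloor t\rfloor$, the functions $K\psi$ and $K\varphi$ have the same Taylor polynomial of degree $\lfloor t\rfloor$ at $x$. Since $K\psi\in C^t(\Omega)$, the left side of \eqref{eq:bad} is $O(|y_i-x|^t)$. This is a contradiction.
\end{proof}

Along the fibers of $\pi$, the restriction of $h$ to $E_N$ is H\"older continuous with an exponent greater than one.

\begin{lemma}\label{l:holder}
There is $\gamma>1$ such that
\[
|h(z+v)-h(z)|\le C_N\|v\|^\gamma
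\]
whenever $v\in V$ and $z,z+v\in E_N$.
\end{lemma}

\begin{proof}
We may assume that $V\ne\{0\}$. Then $\kappa=s-\ell-1$ satisfies $0\le\kappa<t$. Fix $\sigma\in(\kappa,t)$ and set $\gamma=t/\sigma$. Since $|h|\le N$ on $E_N$, it is enough to consider the case where $\delta=\|v\|^{1/\sigma}$ is positive and small in terms of $N$.

Let $z=(x,p)$, and let $T$ and $T'$ be the polynomials associated with $z$ and $z+v$. If $\delta\le|w|\le2\delta$, then \eqref{eq:shift} yields
\[
\|\tau_wv\|_{|w|}\le C\|v\|\,|w|^{-\kappa}\le C\delta^{\sigma-\kappa}<\tfrac1N.
\]
So $(x+w,\tau_wp)$ lies in both $\Gamma_N(z)$ and $\Gamma_N(z+v)$, and \eqref{eq:EN} gives
\[
|T(w)-T'(w)|\le2N(2\delta)^t.
\]
On polynomials of degree at most $\lfloor t\rfloor$, the supremum over $\{1\le|w|\le2\}$ is a norm, so it dominates a multiple of the absolute value at $0$. After scaling, we obtain
\[
|h(z+v)-h(z)|=|T'(0)-T(0)|\le C_N\delta^t=C_N\|v\|^\gamma.\qedhere
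\]
\end{proof}

Let $O$ be the union of the interiors of the sets $E_N$. By Lemma \ref{l:cover} and Baire's theorem, $O$ is open and dense in $J$, and $h$ is continuous on $O$. By Lemma \ref{l:holder}, the derivative of $h$ in every direction $v\in V$ exists and vanishes on $O$. The next lemma shows that $h$ cannot change its value between two points of $O$ in the same fiber without a jump.

\begin{lemma}\label{l:jump}
Suppose that $v\in V$, that $z,z+v\in O$, and that $h(z)\ne h(z+v)$. Set $G(\lambda)=h(z+\lambda v)$. Then there is a non-empty open interval in $(0,1)$ on which $G$ is constant and which has an endpoint in $(0,1)$ where $G$ takes a different value.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\lambda\in[0,1]$ such that $G$ is constant on no neighborhood of $\lambda$. Since $G$ is constant near $0$ and near $1$, and $G(0)\ne G(1)$, this is a non-empty compact subset of $(0,1)$. The function $G$ is constant on each component of $(0,1)\setminus Z$. Suppose that the conclusion fails. Then $G$ is constant on the closure of each such component.

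By Lemma \ref{l:cover} and Baire's theorem in $Z$, there are $N\in\N$ and an open interval $I\subset(0,1)$ that meets $Z$ such that $z+\lambda v\in E_N$ for all $\lambda\in Z\cap I$. Let $a<b$ be points of $Z\cap I$, and divide $[a,b]$ into $r$ closed intervals of equal length. In each of these intervals that meets $Z$, mark the first and the last point of $Z$. By Lemma \ref{l:holder}, the values of $G$ at these two points differ by at most $C_N(\|v\|/r)^\gamma$. No point of $Z$ lies strictly between the last marked point of one interval and the first marked point of the next interval that meets $Z$, so $G$ takes the same value at those two points. Hence
\[
|G(b)-G(a)|\le C_N\|v\|^\gamma r^{1-\gamma}.
\]
Letting $r\to\infty$, we see that $G$ is constant on $Z\cap I$. Every component of $I\setminus Z$ has an endpoint in $Z\cap I$. So $G$ is constant on $I$, which is impossible because $I$ meets $Z$.
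\end{proof}

\section{Representation of local operators}\label{s:rep}

We first show that the situation of Lemma \ref{l:jump} does not occur. Otherwise, there would be a jump on every nearby parallel segment. Starting from a jump, we move to a neighboring base point and back, each time inside a cusp, and arrive at a jump that lies further in the direction $v$. For an extremal jump, this is impossible.

\begin{proposition}\label{p:key}
If $v\in V$ and $z_0,z_0+v\in O$, then $h(z_0)=h(z_0+v)$.
\end{proposition}

\begin{proof}
Suppose that $h(z_0)\ne h(z_0+v)$. Choose an affine function $\theta$ on $\R^n\times\cP$ with $\theta(z_0)=0$ and $\theta(\zeta+\lambda v)=\theta(\zeta)+\lambda$ for all $\zeta$ and $\lambda$. Let $H=\{\theta=0\}$, and let
\[
P(\zeta)=\zeta-\theta(\zeta)v
\]
be the projection onto $H$ along $v$. Since $h$ is continuous on the open set $O$, there is an open ball $B_0$ in $H$ around $z_0$ such that $b,b+v\in O$ and $h(b)\ne h(b+v)$ for all $b\in B_0$.

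\smallskip
\emph{Step 1: a uniform family of jumps.}
For $b\in B_0$, Lemma \ref{l:jump} gives an interval on which $\lambda\mapsto h(b+\lambda v)$ is constant and an endpoint $\lambda_b\in(0,1)$ at which the value is different. Set $z_b=b+\lambda_bv$, and pick a rational number $a$ in this interval. Then choose a small rational $\varepsilon>0$, a rational $c$ close to the constant value, and $N\in\N$, so that
\begin{equation}\label{eq:data1}
|a-\lambda_b|\ge\varepsilon,\qquad z_b\in E_N,\qquad |h(z_b)-c|\ge2\varepsilon,
\end{equation}
and
\begin{equation}\label{eq:data2}
|h(b+\lambda v)-c|<\varepsilon\quad\text{for all $\lambda$ strictly between $\lambda_b$ and $a$}.
\end{equation}
There are only countably many possibilities for $a$, $\varepsilon$, $c$, $N$, and the sign of $a-\lambda_b$. By Baire's theorem, these data are the same for all $b$ in a dense subset $D$ of some open ball $B\subset B_0$. If $\lambda_b>a$ on $D$, we change the signs of $v$, $\theta$, $a$, and $\lambda_b$. This does not affect $P$, $z_b$, \eqref{eq:data1}, or \eqref{eq:data2}. Thus we may assume that
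\[
-1<\lambda_b\le a-\varepsilon<1\quad\text{for all }b\in D.
\]
Let $S$ be the closure of $\{z_b:b\in D\}$. This set is compact, and by Lemma \ref{l:cover} every $z\in S$ satisfies
\begin{equation}\label{eq:S}
z\in E_N,\qquad |h(z)-c|\ge2\varepsilon,\qquad -1\le\theta(z)\le a-\varepsilon.
\end{equation}

\smallskip
\emph{Step 2: from one jump to another.}
Fix $\rho>0$ with $C_N\rho^{\min\{t,1\}}<\varepsilon$, where $C_N$ is the constant in \eqref{eq:cusp}. We claim the following.
\begin{itemize}
\item[$(*)$] Let $z=(x,p)\in S$ and $\zeta=(y,q)\in\Gamma_N(z)$. If $|y-x|<\rho$, $P(\zeta)\in B$, and $\theta(\zeta)<a$, then $\zeta+\mu v\in S$ for some $\mu\ge0$.
\end{itemize}
Indeed, by \eqref{eq:cusp} and \eqref{eq:S}, we have $|h-c|>\varepsilon$ on a neighborhood of $\zeta$. Choose $b_i\in D$ with $b_i\to P(\zeta)$. For large $i$, the point $b_i+\theta(\zeta)v$ lies in this neighborhood. Since $\theta(\zeta)<a$, it follows from \eqref{eq:data2} that $\lambda_{b_i}\ge\theta(\zeta)$. So a subsequence of $(z_{b_i})$ converges to a point $\zeta+\mu v$ with $\mu\ge0$. This proves $(*)$.

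\smallskip
\emph{Step 3: an extremal jump.}
Choose $b_0\in D$ and $r>0$ such that $B$ contains the closed ball in $H$ of radius $2r$ around $b_0$. Define
\[
\Phi(\zeta)=\theta(\zeta)-\tfrac2r\,|P(\zeta)-b_0|.
\]
The function $\Phi$ is Lipschitz, and $\Phi(\zeta+\lambda v)=\Phi(\zeta)+\lambda$. Let $z=(x,p)$ maximize $\Phi$ on $S$. Since $\Phi(z)\ge\Phi(z_{b_0})>-1$ and $\theta(z)<1$, we have $|P(z)-b_0|\le r$.

Let $w\in\R^n\setminus\{0\}$ be small. The constants $C$ below do not depend on $w$. Choose $0<\eta\le|w|$ with $\eta\|v\|_{|w|}<1/N$, and set
\[
\zeta_1=(x+w,\tau_wp+\eta v).
\]
Then $\zeta_1\in\Gamma_N(z)$ and $|\zeta_1-z|\le C|w|$. For small $w$, we therefore have $P(\zeta_1)\in B$ and, by \eqref{eq:S}, $\theta(\zeta_1)<a$. So $(*)$ gives $\xi\ge\eta>0$ with
\[
z_1=(x+w,\tau_wp+\xi v)\in S.
\]
Since $S$ is bounded, $\xi\le C$. Now we return to the base point $x$ and set
\[
\zeta_2=(x,p+\xi\,\tau_{-w}v).
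\]
Then $\zeta_2\in\Gamma_N(z_1)$, and
\begin{equation}\label{eq:back}
|\zeta_2-z_1|\le C|w|,\qquad |\zeta_2-(z+\xi v)|=\xi\,\|\tau_{-w}v-v\|\le C\xi|w|.
\end{equation}
For small $w$, the first estimate gives $\theta(\zeta_2)<a$. The second gives $P(\zeta_2)\in B$, because $P(z+\xi v)=P(z)$. By $(*)$, there is $\mu\ge0$ with $\zeta_2+\mu v\in S$. Using \eqref{eq:back} once more, we obtain
\[
\Phi(\zeta_2+\mu v)\ge\Phi(\zeta_2)\ge\Phi(z+\xi v)-C\xi|w|=\Phi(z)+\xi\,(1-C|w|)>\Phi(z)
\]
for small $w$. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
The set $W=\pi(O)$ is open and dense in $J^\ell$. By Proposition \ref{p:key}, there is a function $g\colon W\to\R$ with $h=g\circ\pi$ on $O$. It is continuous, because $h$ is continuous on $O$ and $\pi$ is open.

Let $z\in J$ with $\pi(z)\in W$, and choose $N$ with $z\in E_N$. Since $O$ is dense, there are $z_i\in O\cap\Gamma_N(z)$ with $z_i\to z$. By \eqref{eq:cusp},
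\[
h(z)=\lim_{i\to\infty}h(z_i)=\lim_{i\to\infty}g(\pi(z_i))=g(\pi(z)).\qedhere
\]
\end{proof}

In several variables, a base point can be approached along a direction in which a given perturbation is constant. This removes the exceptional set.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $t>s$, then $\ell=-1$. By Theorem \ref{t:generic}, all the continuous functions $K\varphi$ agree on a dense subset of $\Omega$, and so $K$ is constant. This argument also applies for $n=1$.

Let $t\le s$. The $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. Hence every element of $V$ is a finite sum of maps
\[
v(w)=\langle u,w\rangle^j\,e,\qquad u\in\R^n,\quad e\in\R^d,\quad \ell<j\le m.
\]
It suffices to show that $h(z+v)=h(z)$ for every such $v$ and every $z=(x,p)\in J$. Choose $N$ with $z,z+v\in E_N$, and consider the open set
\[
U=\{\zeta\in\Gamma_N(z):\zeta+v\in\Gamma_N(z+v)\}.
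\]
As $n\ge2$, there are arbitrarily small vectors $w\ne0$ orthogonal to $u$. For these, $\tau_wv=v$, and therefore $(x+w,\tau_wp)\in U$. Thus $z$ lies in the closure of $U$. Since $\pi^{-1}(W)$ is dense, there are $\zeta_i\in U\cap\pi^{-1}(W)$ with $\zeta_i\to z$. Theorem \ref{t:generic} gives $h(\zeta_i)=h(\zeta_i+v)$. By \eqref{eq:cusp}, the left side tends to $h(z)$ and the right side to $h(z+v)$.
\end{proof}

\begin{remark}
Theorem \ref{t:main} also holds for local operators between sections of smooth vector bundles over a manifold of dimension at least two. Indeed, every germ of a section extends to a global section by means of a cut-off function. In a trivializing chart, each component of the operator therefore defines a local operator $C^s(\Omega,\R^d)\to C^t(\Omega)$.
\end{remark}

\section{Local operators on the line}\label{s:line}

In this section, $n=1$.

\subsection{The largest order}
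We begin with the upper bound and the counterexample.

\begin{proof}[Proof of Theorem \ref{t:line}]
The case $t>s$ was treated in the proof of Theorem \ref{t:main}. Let $t\le s$ and $r=\lceil s\rceil-1$.

If $s$ is not an integer, then $r=m$, and the upper bound is Lemma \ref{l:jet}. Let $s=m$ and $z=(x,p)\in E_N$, and let $v\in\cP$ be homogeneous of degree $m$. By \eqref{eq:shift}, we have $\|\tau_wv\|_{|w|}\le C\|v\|$. If $\|v\|$ is small, it follows that $(x+w,\tau_w(p+v))\in\Gamma_N(z)$ for $0<|w|<1/N$. Letting $w\to0$ and using \eqref{eq:curve} and \eqref{eq:cusp}, we get $h(z+v)=h(z)$. So $h$ is locally constant, and hence constant, as a function of the coefficient of degree $m$. Thus $K$ has order at most $m-1=r$.

For the example, we may assume that $d=1$ and $0\in\Omega$. Fix $\beta\in(r,s)$ and a smooth function $\chi$ on $\R$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $\varphi\in C^s(\Omega)$, define
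\[
K\varphi(x)=
\begin{cases}
\chi\big(\varphi(x)/|x|^\beta\big)&\text{if }x\ne0,\\
1&\text{if }x=0\text{ and }\varphi(0)=\dots=\varphi^{(r)}(0)=0,\\
0&\text{otherwise.}
\end{cases}
\]
This operator is local, and $K\varphi$ is of class $C^s$ away from $0$. If $\varphi(0)=\dots=\varphi^{(r)}(0)=0$, then $|\varphi(x)|\le C|x|^s$ near $0$, and so $K\varphi=1$ near $0$. Otherwise, $|\varphi(x)|\ge c|x|^r$ near $0$ for some $c>0$, and so $K\varphi=0$ near $0$. Hence $K$ maps $C^s(\Omega)$ into $C^s(\Omega)\subset C^t(\Omega)$. The functions $0$ and $x^r$ have the same $(r-1)$-jet at $0$, but their images take the values $1$ and $0$ there. So $K$ does not have order at most $r-1$.
\end{proof}

The example works without change on closed and half-open intervals.

\subsection{Operators with the intermediate value property}
The example above jumps along a line in $C^s(\Omega)$. We now show that every counterexample does.

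\begin{proof}[Proof of Theorem \ref{t:darboux}]
If $K$ has order at most $\ell$, then each of the sets in question is a single point. Conversely, let $z\in J$ and $v\in V$. By hypothesis, the range of $G(\lambda)=h(z+\lambda v)$ is connected. Set
\[
F_N=\{\lambda\in[-N,N]:z+\lambda v\in E_N\},
\]
and divide $[-N,N]$ into $r$ intervals of equal length. By Lemma \ref{l:holder}, the set $G(F_N)$ is covered by $r$ sets of diameter at most $C_N(2N\|v\|/r)^\gamma$. Since $\gamma>1$, it has Lebesgue measure zero. The sets $F_N$ cover $\R$ by Lemma \ref{l:cover}. So the range of $G$ is a connected null set, and $h(z+v)=h(z)$.
\end{proof}

\subsection{Translation equivariant operators}
We call an operator \emph{translation equivariant} if it commutes with the translations of $\R$. The example in Theorem \ref{t:line} singles out a point. Translation equivariance restores the conjecture for $k=m$, but not for $2\le k<m$.

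\begin{theorem}
Let $1\le k\le m$ be integers.
\begin{enumerate}
\item[\rm(i)] An operator $K\colon C^m(\R)\to C^m(\R)$ is local and translation equivariant if and only if there is $G\in C^m(\R)$ such that $K\varphi=G\circ\varphi$ for all $\varphi$.
\item[\rm(ii)] If $k<m$, then the largest order of a local, translation equivariant operator from $C^m(\R)$ to $C^k(\R)$ is $m-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $K$ be local and translation equivariant, and let $G$ be the image under $K$ of the identity function. Then $h(x,p)$ does not depend on $x$. So the sets $E_N$, $O$, and $W$ are invariant under translations in $x$, and the function $g(x,u)$ from Theorem \ref{t:generic} does not depend on $x$. For $(x,u)\in W$, we get $g(x,u)=g(u,u)=G(u)$. Hence $h(x,p)=G(p(0))$ on $O$. Every $z\in E_N$ is a limit of points of $O\cap\Gamma_N(z)$, so by \eqref{eq:cusp} this identity holds on all of $J$. The converse is clear.

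(ii) The upper bound follows from Theorem \ref{t:line}. Let $\chi$ be as in the proof of that theorem. For $\varphi\in C^m(\R)$, set $\psi=\varphi'-1$ and
\[
K\varphi(x)=
\begin{cases}
\chi\big(\psi(x)/|\varphi(x)|^{m-3/2}\big)&\text{if }\varphi(x)\ne0,\\
1&\text{if }\varphi(x)=\psi(x)=\dots=\psi^{(m-2)}(x)=0,\\
0&\text{otherwise.}
\end{cases}
\]
This operator is local and translation equivariant, and $K\varphi$ is of class $C^{m-1}$ on $\{\varphi\ne0\}$. Let $\varphi(x_0)=0$. If $\psi(x_0)\ne0$, then $K\varphi=0$ near $x_0$. If $\psi(x_0)=0$, then $\varphi(x)/(x-x_0)\to1$ as $x\to x_0$. In this case, Taylor's theorem shows that $K\varphi=1$ near $x_0$ if $\psi(x_0)=\dots=\psi^{(m-2)}(x_0)=0$, and that $K\varphi=0$ near $x_0$ otherwise. Hence $K\varphi\in C^{m-1}(\R)\subset C^k(\R)$. Finally, the functions $x$ and $x+x^{m-1}$ have the same $(m-2)$-jet at $0$, while their images take the values $1$ and $0$ there.
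\end{proof}

\end{document}
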